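\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cobs}{C_{\mathrm{obs}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The sharp density exponent for observability of the planar\\ heat equation from arbitrary thick sets}
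\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E\subset\R^2$ be a thick set of density $\rho$ at scale $\ell$, and put $N=\ln(\e/\rho)$. We consider the heat equation in $L_p(\R^2)$, observed on $E$ during a time $T$. The known bounds on its observability constant grow like $\exp(CN^2\ell^2/T)$ as $T\to0$. We replace $N^2$ by $N^{1+\eps}$ for every $\eps>0$, and show that the exponent $1$ cannot be lowered. Neither periodicity nor regularity of $E$ is assumed. The Logvinenko--Sereda theorem cannot give this bound. We use instead an observability criterion in Banach spaces in which the uncertainty relation is only required along short orbits. The main step in verifying it is a quantitative zero estimate for solutions of the Helmholtz equation, which we prove with auxiliary ordinary differential operators. Bounds on the control cost follow by duality.
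\end{abstract}

\section{Introduction}
Let $-A$ generate a $C_0$-semigroup $(S_t)_{t\ge0}$ on a Banach space $X$, and let $C$ be a bounded operator from $X$ to a Banach space $Y$. Given $T>0$ and $r\in[1,\infty]$, a final state observability estimate for the system
\[
 \dot x(t)=-Ax(t),\quad y(t)=Cx(t),\quad t\in(0,T],\qquad x(0)=x_0,
\]
is an inequality
\begin{equation}\label{eq:obs}
 \forall x_0\in X\colon\quad \|S_Tx_0\|_X\le \Cobs\|CS_{(\cdot)}x_0\|_{L_r((0,T);Y)} .
\end{equation}
This paper is about the size of $\Cobs$.

For the heat equation on $\R^d$, with $C=\mathbf 1_E$ the restriction to a measurable set $E$, inequality \eqref{eq:obs} holds exactly when $E$ is thick \cite{EV,WWZZ}. Explicit constants in $L_2$ are given in \cite{EV,NTTV}. Following the strategy of \cite{LR,Mil10}, Gallaun, Seifert and Tautenhahn derived \eqref{eq:obs} in arbitrary Banach spaces from an uncertainty relation and a dissipation estimate, and applied this to elliptic operators in $L_p(\R^d)$ \cite[Theorems 2.1 and 3.3]{GST}. For the Laplacian and a $(\rho,L)$-thick set their result reads
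\begin{equation}\label{eq:old}
 \ln\bigl(T^{1/r}\Cobs\bigr)\lesssim N+N^2\,\frac{|L|_1^2}{T},\qquad N:=\ln(\e/\rho).
\end{equation}
The criterion has since been extended to semigroups which are not strongly continuous \cite{BGST}, to general rates \cite{GMS}, and to non-autonomous systems \cite{BGaST,GS}. To our knowledge, the factor $N^2$ has not been improved in the literature. It also appears in a recent estimate on flat tori \cite[Proposition~3.4]{LY}.

There are good reasons to expect this factor. An uncertainty relation with constant $\e^{d_1\lambda}$ for frequencies below $\lambda$ leads to the term $d_1^2/T$. Kovrijkine's form of the Logvinenko--Sereda theorem \cite{Kov} gives $d_1\simeq N|L|_1$, and this is best possible; see \cite[Section~2]{ENSTTV}. Moreover, Laurent and L\'eautaud \cite{LL} proved that the squared logarithm does occur for observation from small balls on the sphere and in the disc. In \cite{GST} the bound \eqref{eq:old} is described as optimal in $\rho$ and $L$. On the other hand, the lower bound coming from the heat kernel \cite{Mil04,NTTV} only yields a multiple of $|L|_1^2/T$.

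We show that in the plane the correct exponent of $N$ is one. For every thick set and every $\eps>0$,
\[
 \ln\bigl(T^{1/r}\Cobs\bigr)\lesssim_\eps N^7+N^{1+\eps}\,\frac{|L|_1^2}{T},
\]
and there are thick sets for which the left-hand side is at least a multiple of $N|L|_1^2/T$ for small $T$. The difficulty is that $E$ is arbitrary. It may consist of tiny pieces at unrelated positions, so that no Floquet decomposition is available, and it may miss many straight lines.

In Section~\ref{sec:abstract} we weaken the uncertainty relation in the criterion of \cite{GST}. In Section~\ref{sec:heat} we state the upper and lower bounds, prove the latter, and reduce the former to an estimate for the Helmholtz equation. That estimate is the core of the paper and is proved in Section~\ref{sec:helm}. Section~\ref{sec:control} concerns control costs. Our bounds are restricted to the Laplacian in two dimensions. We have not determined the exponent for arbitrary thick sets when $d\ge3$, and we do not know whether $\eps$ can be removed.

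\section{A sufficient criterion for observability in Banach spaces}\label{sec:abstract}
In the following theorem, states in the range of $P_\lambda$ may be observed for a short time. The time allowed is the one after which the dissipation balances the constant of the uncertainty relation.

\begin{theorem}\label{thm:abstract}
Let $X,Y,C,(S_t)_{t\ge0}$ and $T$ be as above, $M=\sup_{t\le T}\|S_t\|$, $\lambda^*\ge0$, and let $(P_\lambda)_{\lambda>\lambda^*}$ be bounded operators in $X$. Let $d_0,d_1,d_3,\gamma_3>0$, $d_2\ge1$, $0<\gamma_1<\gamma_2$, and $\tau_\lambda=(d_1\lambda^{\gamma_1-\gamma_2}/d_3)^{1/\gamma_3}$. Assume that for each $\lambda>\lambda^*$ there is a Borel probability measure $\mu_\lambda$ on $[0,\tau_\lambda]$ such that for all $x\in X$ and $t\in(0,T/2]$
\begin{align}
 \|P_\lambda x\|_X&\le d_0\e^{d_1\lambda^{\gamma_1}}\int\|CS_sP_\lambda x\|_Y\dd\mu_\lambda(s),\label{eq:U}\\
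 \|(\mathrm{Id}-P_\lambda)S_tx\|_X&\le d_2\e^{-d_3\lambda^{\gamma_2}t^{\gamma_3}}\|x\|_X.\label{eq:D}
\end{align}
Then \eqref{eq:obs} holds for all $r\in[1,\infty]$ with
\[
 \Cobs=\frac{K_0K_1^3}{T^{1/r}}\exp\bigl(3d_1(\lambda^*)^{\gamma_1}+K_0a_T\bigr),\qquad
 a_T=\Bigl(\frac{d_1^{\gamma_2}}{d_3^{\gamma_1}T^{\gamma_1\gamma_3}}\Bigr)^{1/(\gamma_2-\gamma_1)},
\]
where $K_1=4Md_0+Md_2(1+Md_0\|C\|)$ and $K_0$ depends only on $\gamma_1,\gamma_2,\gamma_3$.
\end{theorem}

\begin{remark}
The choice $\mu_\lambda=\delta_0$ gives \cite[Theorem~2.1]{GST}, up to the values of the constants. Observing low frequencies over a time interval goes back to \cite{LR}, and the proof below adapts the telescoping argument of \cite{Mil10}. What matters here is that \eqref{eq:U} can hold with a much smaller $d_1$ than the relation at time zero.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
By H\"older's inequality we may take $r=1$. Put $\beta=4\cdot5^{1/\gamma_3}$. Suppose that $\lambda>\lambda^*$, $a:=d_1\lambda^{\gamma_1}\ge\ln K_1$, and $\beta\tau_\lambda\le\tau\le T$. For $t\in[\tau/4,\tau/2]$ we have $d_3\lambda^{\gamma_2}t^{\gamma_3}\ge5a$. Applying \eqref{eq:U} to $S_tx$ and using \eqref{eq:D} twice, we get
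\[
 \|S_\tau x\|\le M\|S_tx\|\le Md_0\e^{a}\int\|CS_{s+t}x\|\dd\mu_\lambda(s)+Md_2\bigl(1+Md_0\|C\|\e^a\bigr)\e^{-5a}\|x\|.
\]
Averaging over $t$ gives
\begin{equation}\label{eq:step}
 \|S_\tau x\|\le\frac{\e^{2a}}{\tau}\int_0^\tau\|CS_sx\|\dd s+\e^{-3a}\|x\|.
\end{equation}
Note that $\tau_\lambda=T(a_T/a)^\kappa$ with $\kappa=(\gamma_2-\gamma_1)/(\gamma_1\gamma_3)$. Let
\[
 a_0=1+\ln K_1+d_1(\lambda^*)^{\gamma_1}+\bigl(\beta/(1-2^{-\kappa})\bigr)^{1/\kappa}a_T,\qquad a_k=2^ka_0,\qquad t_k=2^{-\kappa k}T.
\]
Then \eqref{eq:step} applies to $S_{t_{k+1}}x$ with $a=a_k$ and $\tau=t_k-t_{k+1}$, so
\[
 \e^{-3a_k}\|S_{t_k}x\|-\e^{-3a_{k+1}}\|S_{t_{k+1}}x\|\le\frac{\e^{-a_k}}{t_k-t_{k+1}}\int_{t_{k+1}}^{t_k}\|CS_sx\|\dd s .
\]
Since $a_k\ge2^k$, the prefactor is at most $1/T$ times a constant depending on $\kappa$. Summing over $k\ge0$ proves the claim.
\end{proof}

\section{Sharp dependence on the density for the heat equation in $L_p(\R^2)$}\label{sec:heat}
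From now on $X=L_p(\R^2)$, $Y=L_p(E)$, $S_t=\e^{t\Delta}$, and the observation operator is $\mathbf 1_E$. The letters $C,c$ denote positive constants which may change from line to line. They never depend on $p$ or $r$. We write $\|\cdot\|_p$ for the norm of $L_p(\R^2)$, $\F$ for the unitary Fourier transform, and $B(x,R)$ for a closed disc.

\begin{definition}
Let $\rho\in(0,1]$ and $L\in(0,\infty)^2$. A measurable set $E\subset\R^2$ is \emph{$(\rho,L)$-thick} if $|E\cap Q|\ge\rho|Q|$ for each translate $Q$ of $(0,L_1)\times(0,L_2)$. We always put $N=\ln(\e/\rho)$.
\end{definition}

Our main results are the following two theorems.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1)$ there is $C_\eps>0$ with the following property. Let $p\in[1,\infty)$, $r\in[1,\infty]$, $T>0$, and let $E\subset\R^2$ be $(\rho,L)$-thick. Then \eqref{eq:obs} holds with
\[
 \Cobs=\frac1{T^{1/r}}\exp\Bigl(C_\eps N^7+C_\eps N^{1+\eps}\frac{|L|_1^2}{T}\Bigr).
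\]
\end{theorem}

\begin{theorem}\label{thm:lower}
There are $c,\rho_0>0$ with the following property. Let $p\in[1,\infty)$, $r\in[1,\infty]$, $0<\rho\le\rho_0$, $\ell>0$, $0<T\le c\ell^2$, and let $E$ be the $(\rho,(\ell,\ell))$-thick set $\ell(\Z^2+[0,\sqrt\rho]^2)$. Then every constant in \eqref{eq:obs} satisfies
\[
 \Cobs\ge \frac1{T^{1/r}}\exp\Bigl(cN\frac{\ell^2}{T}\Bigr).
\]
\end{theorem}

\begin{remark}
Let $\rho\le\rho_0$ and $T\le c\ell^2N^{-6}$, and let $\Cobs$ be the best constant valid for all $(\rho,(\ell,\ell))$-thick sets. The two theorems give
\[
 cN\le\frac{T}{\ell^2}\ln\bigl(T^{1/r}\Cobs\bigr)\le C_\eps N^{1+\eps}.
\]
The term $N^7$ has not been optimized, and for large $T$ the bound \eqref{eq:old} remains the better one.
\end{remark}

Theorem~\ref{thm:upper} will follow from Theorem~\ref{thm:abstract} and the next result. There, $d_1$ is essentially the square root of its value in the Logvinenko--Sereda theorem.

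\begin{theorem}\label{thm:LS}
For every $\eps\in(0,1)$ there is $C_\eps>0$ with the following property. Let $E$ be $(\rho,(1,1))$-thick, $d_1=C_\eps N^{(1+\eps)/2}$ and $\lambda\ge C_\eps N^6$. Then there is $\tau\in(0,d_1/\lambda]$ such that for all $p\in[1,\infty)$ and all $f\in\mathcal S(\R^2)$ with $\operatorname{supp}\F f\subset B(0,\lambda)$
\[
 \|f\|_p\le\frac{\e^{d_1\lambda}}{\tau}\int_0^\tau\|S_tf\|_{L_p(E)}\dd t .
\]
\end{theorem}

This in turn rests on a statement about a single frequency. A \emph{net} is a family $(x_j)_{j\in\Z^2}$ with $x_j\in y+j+[0,1]^2$ for some fixed $y\in\R^2$. Let $\omega(\theta)=(\cos\theta,\sin\theta)$. For $k>0$ and $g\in L_1(\R/2\pi\Z)$ put
\begin{equation}\label{eq:herglotz}
 v(x)=\frac1{2\pi}\int_0^{2\pi}\e^{\ii kx\cdot\omega(\theta)}g(\theta)\dd\theta,\qquad \|g\|=\frac1{2\pi}\int_0^{2\pi}|g(\theta)|\dd\theta .
\end{equation}

\begin{theorem}\label{thm:helm}
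For every integer $J\ge5$ there is $C_J\ge1$ with the following property. Let $b\ge C_J$ be an integer, $R=b^{J+3}$, $k\ge b^{10J}$, and let $n\ge C_Jkb^{-J}$ be an integer. Then for every net and every $g$
\[
 |v(0)|\le\exp(-kb^{-J})\|g\|+\e^n\max_{|x_j|\le R,\ |\alpha|\le n}k^{-|\alpha|}|\partial^\alpha v(x_j)| .
\]
\end{theorem}

The point is that $R$ is only slightly larger than $k/n$. This is the threshold suggested by counting: in $B(0,R)$ a solution of $\Delta v+k^2v=0$ has about $kR$ degrees of freedom, and vanishing to order $n$ on the net imposes about $nR^2$ conditions.

We postpone the proof of Theorem~\ref{thm:helm} to Section~\ref{sec:helm}. The following form of the two-constants theorem will be used twice.

\begin{lemma}\label{lem:two}
Let $\Omega\subset\mathbb C$ be an open disc or rectangle, $\Sigma\subset\Omega$ a compact segment, and $\Omega_0\subset\Omega$ compact. There is $c>0$, invariant under similarities, such that $\sup_{\Omega_0}\varphi\le c|\Sigma|^{-1}\int_\Sigma\varphi$ for every subharmonic $\varphi\le0$ on $\Omega$.
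\end{lemma}
\begin{proof}
Take a closed curve in $\Omega$ which surrounds $\Omega_0\cup\Sigma$. Seen from its points, harmonic measure for $\Omega\setminus\Sigma$ dominates a fixed multiple of length on $\Sigma$. So the bound holds on the curve, and hence inside it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
Fix $J\ge5$ with $3/(2J+3)\le\eps$. In this proof, constants may depend on $J$. Put
\[
 b=\bigl\lceil\max\{4C_J,N^{1/(2J+3)}\}\bigr\rceil,\quad R=b^{J+3},\quad n=\lceil2C_J\lambda b^{-J}\rceil,\quad m=22n,\quad K=\lambda R,\quad \tau=\frac R\lambda .
\]
Then $R\le CN^{(1+\eps)/2}$. Taking $C_\eps$ large, we may assume that $\lambda$ is large and $\lambda\ge b^{11J}$. Thus $n,R\le\lambda$ and $nN\le CK$. Moreover, Theorem~\ref{thm:helm} applies to every $k\in[n,2\lambda]$, and for these $k$ both $\exp(-kb^{-J})$ and $\e^{-n}$ are at most $\eta:=\e^{-\sqrt\lambda}$. Let $\|f\|_p=1$ and $G=\tau^{-1}\int_0^\tau\|S_tf\|_{L_p(E)}\dd t$. It suffices to show $G\ge\e^{-CK}$. We freely use Bernstein's inequality $\|\partial^\beta F\|_p\le\lambda^{|\beta|}\|F\|_p$ for $F$ with spectrum in $B(0,\lambda)$.

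\emph{Step 1: radial filters.} Let $B_0\ge12$ be an absolute constant, to be fixed in Step~3, and let $\delta=B_0R/n$. For $k\in[0,2\lambda]$ put
\[
 q(\kappa)=\Bigl(\frac{\sin\delta\kappa}{\delta\kappa}\Bigr)^{2m},\qquad q_k(\kappa)=q(\kappa-k)+q(\kappa+k),\qquad F_k=\F^{-1}\bigl(q_k(|\cdot|)\F f\bigr).
\]
For $\kappa\ge0$ we have $0\le q_k(\kappa)\le2\min\{1,(\delta|\kappa-k|)^{-2m}\}$. The function $q_k$ is even and entire, and $|q_k(\kappa)|\le2\e^{R'|\im\kappa|}$ with $R'=44B_0R$. Since $|\im\sqrt{\xi\cdot\xi}|\le|\im\xi|$, the Paley--Wiener theorem shows that the convolution kernel of $f\mapsto F_k$ is supported in $B(0,R')$. Also, $F_k=\sum_sc_s\Delta^sf$ with $|c_s|\le2(R')^{2s}/(2s)!$, so $\|F_k\|_p\le\e^{CK}$.

The function $z\mapsto\ln\|\e^{\tau z\Delta}f\|_{L_p(E)}-4K$ is subharmonic and nonpositive for $|z|<2$. Lemma~\ref{lem:two} and Jensen's inequality give $\|\e^{t\Delta}f\|_{L_p(E)}\le\e^{4K}G^c$ for complex $|t|\le\tau$. By Cauchy's estimate, $\|\Delta^sf\|_{L_p(E)}\le s!\,\tau^{-s}\e^{4K}G^c$. As $(R')^2/\tau\le CK$, we obtain
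\begin{equation}\label{eq:FkE}
 \|F_k\|_{L_p(E)}\le\e^{CK}G^c .
\end{equation}

\emph{Step 2: from $E$ to a net.} Let $1/\varsigma\in\N$. Each square $j+[0,1]^2$ contains a square $Q_j$ of side $\varsigma$ with $|E\cap Q_j|\ge\rho\varsigma^2$. The centres $x_j$ form a net. Put
\[
 \cJ_j=\max_{|\beta|\le m}\lambda^{-|\beta|}|\partial^\beta F_k(x_j)| .
\]
Let $T_j$ be the Taylor polynomial of $F_k$ of degree $2m$ at $x_j$, and $\varrho_j=\sup_{Q_j}|F_k-T_j|$. The Sobolev embedding on unit squares gives $\|(\partial^\beta F_k(x_j))_j\|_{\ell_p}\le C\lambda^{|\beta|+2}\|F_k\|_p$. Summing the tail of the Taylor series, we find $\|(\varrho_j)\|_{\ell_p}\le\e^{CK}\varsigma^{2m}$.

The Remez inequality of \cite{BG} states that $\sup_Q|W|\le(8|Q|/|U|)^{\deg W}\sup_U|W|$ for a square $Q$, a subset $U$ of positive measure, and a polynomial $W$. We apply it to the part of $E\cap Q_j$ where $|T_j|$ is at most twice its mean over $E\cap Q_j$. Since $mN\le CK$, this gives
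\[
 \sup_{Q_j}|T_j|\le\e^{CK}\bigl(\varsigma^{-2}\|F_k\|_{L_p(E\cap Q_j)}+\varrho_j\bigr).
\]
On the complex polydisc of radius $\varsigma$ about $x_j$ we have $|T_j|\le C^m\sup_{Q_j}|T_j|$. Cauchy's estimate and $m\le22\lambda$ now yield $\cJ_j\le C^m\varsigma^{-m}\sup_{Q_j}|T_j|$. Therefore
\begin{equation}\label{eq:jets}
 \|(\cJ_j)\|_{\ell_p}\le\e^{CK}\bigl(\varsigma^{-2m}\|F_k\|_{L_p(E)}+\varsigma^{m}\bigr),
\end{equation}
with $C$ independent of $\varsigma$.

\emph{Step 3: polynomial approximation.} Consider the functions
\begin{align*}
 \Phi(\xi)&=\e^{-\ii y\cdot\xi} &&\text{if } k<n,\ |y|\le\sqrt2,\\
 \Phi(\xi)&=(\xi/|\xi|)^\alpha\exp\bigl(\ii y\cdot\xi\,(k/|\xi|-1)\bigr) &&\text{if } k\ge n,\ |y|\le R,\ |\alpha|\le n .
\end{align*}
We claim that in both cases there is a polynomial $\Pi(\xi)=\sum_{|\beta|\le m}w_\beta\xi^\beta$ with
\begin{equation}\label{eq:approx}
 \sum_\beta|w_\beta|\lambda^{|\beta|}\le\e^{CK},\qquad \int_{\R^2}q_k(|\xi|)\,|\Phi(\xi)-\Pi(\xi)|\dd\xi\le C\lambda^2\e^{-2n}.
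\end{equation}
In the first case take the Taylor polynomial of degree $m-1$. Then $|\Phi-\Pi|\le\e^{-m}(|\xi|/2n)^m$, while $q_k(|\xi|)\le2(|\xi|/2n)^{-2m}$ for $|\xi|\ge2n$. This gives \eqref{eq:approx}.

In the second case let $z_0=n/(2kR)\le1/2$ and expand
\[
 (1+z)^{-|\alpha|/2}\exp\bigl(\ii u((1+z)^{-1/2}-1)\bigr)=\sum_{s\ge0}\varphi_s(u)z^s .
\]
The left side is bounded by $\e^{2n}$ for complex $|z|\le z_0$ and $|u|\le2kR$, and $\varphi_s$ is a polynomial of degree at most $s$. Hence $|\varphi_s(u)|\le\e^{2n}z_0^{-s}\max\{1,|u|/(2kR)\}^s$. With $z=\xi\cdot\xi/k^2-1$ define
\[
 \Pi(\xi)=(\xi/k)^\alpha\sum_{s\le7n}\varphi_s(y\cdot\xi)z^s .
\]
This has degree at most $m$. On the polydisc of radius $\lambda$ it is bounded by $(C\lambda R/n)^m\le\e^{CK}$, which gives the first part of \eqref{eq:approx}. Now let $\xi$ be real. If $|z|\le z_0/2$, then $|\Phi-\Pi|\le2^n\e^{2n}2^{-7n}\le\e^{-2n}$. Otherwise put $t=||\xi|-k|/(kz_0)$. From $|z|\le z_0t(2+tz_0)$ we get $t\ge1/5$, and then $|\Phi|+|\Pi|\le(C_0t)^m$ with an absolute constant $C_0$. Since $q_k(|\xi|)\le2(B_0t/2)^{-2m}$, the integrand in \eqref{eq:approx} is at most $2\e^{-m}(1+t)^{-m}$ once $B_0^2\ge24\e C_0$. The claim follows.

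\emph{Step 4: from the net to the plane.} Let $f_0=\mathbf 1_{B(0,R+R'+1)}f$. Near $B(0,R)$ we have
\[
 F_k(x)=\frac1{2\pi}\int\e^{\ii x\cdot\xi}q_k(|\xi|)\F f_0(\xi)\dd\xi .
\]
So \eqref{eq:approx} with $y=x_j$ gives
\begin{equation}\label{eq:test}
 \Bigl|\frac1{2\pi}\int\Phi(\xi)\e^{\ii x_j\cdot\xi}q_k(|\xi|)\F f_0(\xi)\dd\xi\Bigr|\le\e^{CK}\cJ_j+C\lambda^2\e^{-2n}\|f_0\|_1 .
\end{equation}
If $k<n$, choose $j$ with $|x_j|\le\sqrt2$. Then the left side equals $|F_k(0)|$. If $k\ge n$, we move all frequencies to the circle of radius $k$ and put
\[
 v(x)=\frac1{2\pi}\int\e^{\ii kx\cdot\xi/|\xi|}q_k(|\xi|)\F f_0(\xi)\dd\xi .
\]
This has the form \eqref{eq:herglotz} with $\|g\|\le C\lambda^2\|f_0\|_1$, and $v(0)=F_k(0)$. The left side of \eqref{eq:test} equals $k^{-|\alpha|}|\partial^\alpha v(x_j)|$, so Theorem~\ref{thm:helm} applies. In both cases
\[
 |F_k(x)|\le\e^{CK}\max_{|x_j-x|\le R}\cJ_j+C\lambda^2\eta\,\|f\|_{L_1(B(x,R+R'+1))}
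\]
holds at $x=0$, and by translation at every $x$. Thus $\|F_k\|_p\le\e^{CK}\|(\cJ_j)\|_{\ell_p}+C\lambda^4\eta$. We insert \eqref{eq:jets} with $1/\varsigma=\lceil\e^{C'K/m}\rceil$ for a large constant $C'$, and then \eqref{eq:FkE}. The result is
\begin{equation}\label{eq:Fk}
 \|F_k\|_p\le\e^{CK}G^c+C\lambda^4\eta\qquad\text{for all }k\in[0,2\lambda].
\end{equation}

\emph{Step 5: summation.} Let $c_q=\int_\R q\ge c/R$ and $\psi=c_q^{-1}\int_0^{2\lambda}q_k\dd k$. Then $1-\psi(\kappa)=c_q^{-1}\int_{|k|>2\lambda}q(\kappa-k)\dd k$. If $|\kappa|\le3\lambda/2$ and $|\im\kappa|\le1/\delta$, the integrand is bounded by $(8/(\delta|k|))^{2m}$. As $\delta\lambda\ge12$, we get $|1-\psi(\kappa)|\le C\lambda^2\e^{-m}$ there. By Cauchy's estimate, the derivatives of $1-\psi(|\xi|)$ of order at most two are bounded by $\lambda^C\e^{-m}$ on $B(0,5\lambda/4)$. After multiplication by a smooth cut-off which equals one on $B(0,\lambda)$, this symbol therefore has a kernel of $L_1$-norm at most $\lambda^C\e^{-m}$. Hence
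\[
 1=\|f\|_p\le c_q^{-1}\int_0^{2\lambda}\|F_k\|_p\dd k+\lambda^C\e^{-m}\le\e^{CK}G^c+\frac12
\]
by \eqref{eq:Fk}, and so $G\ge\e^{-CK}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The set $E$ is $(\rho/4,(\ell,\ell))$-thick with $\ell=|L|_1$. By parabolic scaling we may assume $\ell=1$. As in \cite{GST}, let $P_\lambda$ be the Fourier multiplier $\chi(\xi/\lambda)$, where $\chi$ is smooth, supported in $B(0,1)$, and equal to one on $B(0,1/2)$. For $t\ge1$ the $H^2$-norm of $(1-\chi)\e^{-t|\xi|^2}$ is at most $C\e^{-t/8}$, and it controls the $L_1$-norm of the kernel. For $t\le1$ the operators $(\mathrm{Id}-P_1)S_t$ are uniformly bounded. By scaling, \eqref{eq:D} holds with $\gamma_2=2$, $\gamma_3=1$, $d_3=1/8$ and an absolute $d_2$.

By Theorem~\ref{thm:LS} and density, \eqref{eq:U} holds with $d_0=\gamma_1=1$, $d_1\le C_\eps N^{(1+\eps)/2}$ and $\lambda^*\le C_\eps N^6$. Here $\mu_\lambda$ is normalized Lebesgue measure on $[0,\tau]$, and $\tau\le\tau_\lambda=8d_1/\lambda$. Since $a_T=8d_1^2/T$, Theorem~\ref{thm:abstract} gives the claim.
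\end{proof}

The lower bound comes from counting dimensions, as in the construction of toral eigenfunctions with high vanishing order \cite{Tau,GMZ}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By scaling let $T=1$. We choose, in this order, a large integer $M$, a small $c_0>0$, and a small $\rho_0$. The constants $C,c$ below do not depend on them. Assume $\ell^2\ge2/c_0$ and put $K=\lfloor c_0N\ell^2\rfloor\ge N$ and $n=\lceil MK/N\rceil$. Consider the solutions
\[
 u(x,t)=\int_{\R^2}W(\xi)\e^{-(1+t)|\xi|^2+\ii x\cdot\xi}\dd\xi ,
\]
where $W$ is a polynomial of degree at most $K$ in each variable. At the corner $\ell j$ of each square of $E$ which meets $B(0,M\sqrt K)$ we require
\begin{equation}\label{eq:vanish}
 \partial_t^s\partial_x^\alpha u(\ell j,1/2)=0\qquad\text{for }s\le MK,\ |\alpha|\le n .
\end{equation}
By the heat equation it suffices to impose this for $\alpha_1\le1$, $|\alpha|\le n$ and $s\le MK+n$. These are at most $C(1+M^2c_0N)M^2K^2/N<K^2$ linear conditions. So there is a solution $W$ whose maximum modulus on $[-\sqrt K,\sqrt K]^2$ is one.

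Chebyshev's growth bound gives $|W(\zeta)|\le\prod_i(2+2|\zeta_i|/\sqrt K)^K\le\e^{CK+|\zeta|^2/4}$ on $\mathbb C^2$. Shifting the contour by $\ii x/5$, we get
\begin{equation}\label{eq:gauss}
 |u(x,t)|\le\e^{CK-|x|^2/10}\qquad\text{for }x\in\R^2,\ t\in[0,1].
\end{equation}
By the normalization of $W$ we have $\|u(\cdot,1)\|_1\ge\e^{-4K}$. With \eqref{eq:gauss} and H\"older's inequality, this implies $\|u(\cdot,1)\|_p\ge\e^{-CK}$.

Furthermore, $|u|\le\e^{CK}$ on the polydisc with centre $(\ell j,1/2)$ and radii $(\sqrt K,\sqrt K,1)$. Since $\ell\sqrt{\rho/K}\le\rho^{1/4}$, Taylor expansion and \eqref{eq:vanish} give
\[
 |u(x,t)|\le\e^{CK}\bigl(2^{-MK}+(2\rho^{1/4})^n\bigr)\le\e^{CK-cMK}
\]
for $x\in E\cap B(0,M\sqrt K)$ and $t\in[0,1]$. Outside this disc we use \eqref{eq:gauss}. For large $M$ it follows that $\|u(\cdot,t)\|_{L_p(E)}\le\e^{-K}\|u(\cdot,1)\|_p$ for all $t\in[0,1]$. Hence $\Cobs\ge\e^K\ge\exp(c_0N\ell^2/2)$.
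\end{proof}

\section{A zero estimate for the Helmholtz equation}\label{sec:helm}
In this section we prove Theorem~\ref{thm:helm}. The plan is borrowed from the Siegel--Shidlovskii method in transcendence theory \cite{Shi}. By linear algebra, $g$ nearly solves an ordinary differential equation of low order. A deep zero of $v$ at $x_j$ is a gap in the Fourier series of $\e^{\ii kx_j\cdot\omega}g$, and cutting the series in this gap produces another near-solution. Its logarithmic derivative at a non-real point locates $x_j$. So the order of the equation bounds the number of deep zeros. Because the zeros are only approximate and $g$ may be tiny on large sets, we carry this out on arcs of several lengths and at several levels of precision.

Here $C,c$ are absolute constants, and $\lesssim$ allows a factor depending on $J$ only. We first record how a holomorphic function behaves near a typical point.

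\begin{lemma}\label{lem:generic}
Let $Q=[-4,4]\times[1/2,2]$ and $A\ge1$. Let $h$ be holomorphic on $(-5,5)\times(0,3)$ with $|h|\le\e^A$ and $\sup_Q|h|\ge\e^{-A}$. Then all $\zeta_0\in Q$ outside a set of area $|Q|/4$ satisfy, with $Z=h'(\zeta_0)/h(\zeta_0)$,
\[
 |h(\zeta_0)|\ge\e^{-CA},\qquad |Z|\le CA,\qquad |h(\zeta)|\le C\bigl|h(\zeta_0)\e^{Z(\zeta-\zeta_0)}\bigr|\quad\text{for }|\zeta-\zeta_0|\le cA^{-2/3}.
\]
\end{lemma}
\begin{proof}
By Jensen's formula, $h$ has at most $CA$ zeros $\zeta_\nu$ in the $1/4$-neighbourhood of $Q$. Write $h=\e^\varphi\prod_\nu(\zeta-\zeta_\nu)$ there. The maximum principle on the $3/8$-neighbourhood gives $\re\varphi\le CA$, and $\re\varphi\ge-CA$ at some point of $Q$. By Harnack's inequality, $|\re\varphi|+|\varphi'|+|\varphi''|\le CA$ on the $1/8$-neighbourhood.

Integrating over $Q$, we see that $\sum_\nu|\zeta_0-\zeta_\nu|^{-3/2}\le CA$ outside a set of area $|Q|/4$. This gives the first two bounds, and also $\sum_\nu|\zeta_0-\zeta_\nu|^{-2}\le CA^{4/3}$. The third bound now follows from $|(1+z)\e^{-z}|\le\e^{|z|^2/2}$.
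\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:helm}]
Let $\|g\|=1$. Since $|v(0)|\le1$, we may assume that the maximum in the theorem is at most $\e^{-n}$. This assumption persists when $n$ is decreased, so we may take $n=\lceil C_Jkb^{-J}\rceil\le k$. Only indices $j$ with $|x_j|\le R$ are considered below. Put
\[
 \sigma_i=2\pi b^{i-J}\quad(0\le i\le J),\qquad a=k\sigma_0\ge b^{9J},\qquad K=kR\le a^2 .
\]
We show that $|v(0)|\le\e^{-a}$. Let $C_*$ be a large absolute constant, to be fixed in Steps 3 and~5, and $A_{\max}=C_*^{(J+1)(3J+7)+1}a$. The constant $C_J$ is chosen last. Thus $b$ and $n/a$ may be assumed large in terms of $J$.

\emph{Step 1: reduction to a trigonometric polynomial.} Let $c_m(x)$ be the $m$th Fourier coefficient of $\e^{\ii kx\cdot\omega}g$. Then $c_{\pm m}=(\ii k)^{-m}(\partial_1\mp\ii\partial_2)^mv$ for $m\ge0$. If $|m|\le n/2$ and $|x-x_j|\le n/(20k)$, expanding $\e^{\ii k(x-x_j)\cdot\omega}$ to order $\lfloor n/2\rfloor$ gives
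\[
 |c_m(x)|\le2^{n/2}\e^{n/10}\e^{-n}+(\e/10)^{n/2}\le2\e^{-n/2}.
\]
Let $M=\lceil200K/n\rceil$ and $\nu=\lfloor K/(100M)\rfloor\ge cn$. Let $\Theta$ be the multiple of
\[
 \Bigl(\frac{\sin(M\theta/2)}{M\sin(\theta/2)}\Bigr)^{2\nu}
\]
which has mean one. It has degree at most $K/100$, and $\Theta\le K\e^{-2\nu}$ for $n/(20K)\le|\theta|\le\pi$. Translating $g$ by $\theta$ amounts to rotating $v$, which moves $x_j$ by at most $R|\theta|$. We replace $g$ by its convolution with $\Theta$. This does not change $v(0)$, and now
\begin{equation}\label{eq:gap}
 \|g\|\le1,\qquad |g(\zeta)|\le K\e^{K|\im\zeta|/100}\quad(\zeta\in\mathbb C),\qquad |c_m(x_j)|\le\e^{-cn}\quad(|m|\le n/2).
\end{equation}

\emph{Step 2: splitting.} Put $e_j(\zeta)=\e^{\ii kx_j\cdot\omega(\zeta)}$ and write
\[
 e_jg=h_j^++h_j^-,\qquad h_j^+(\zeta)=\sum_{m\ge0}c_m(x_j)\e^{\ii m\zeta}.
\]
A contour shift gives $|c_m(x_j)|\le\min\{1,K\e^{2K-|m|}\}$. Hence the entire functions $h_j^\pm$ satisfy
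\begin{equation}\label{eq:hbound}
 |h_j^\pm(\zeta)|\le CK\le\e^{a/2}\qquad\text{for }\pm\im\zeta\ge-1/K .
\end{equation}
An \emph{arc of level $i$} is an interval $I=[s\sigma_i,(s+1)\sigma_i]$ with $s\in\Z$. Its midpoint is denoted by $\theta_I$, and its \emph{children} are the $b$ arcs of level $i-1$ which it contains. Define
\begin{gather*}
 Q_I=\{\zeta\colon|\re\zeta-\theta_I|\le4|I|,\ |I|/2\le\im\zeta\le2|I|\},\\
 H_j(I)=\sup_{\zeta\in Q_I}\max\{|h_j^+(\zeta)|,|h_j^-(\bar\zeta)|\}.
\end{gather*}
By \eqref{eq:gap}, arcs of level $J$ satisfy
\begin{equation}\label{eq:top}
 H_j(I)\le C\e^{-cn}<\e^{-A_{\max}} .
\end{equation}
For an arc $I_0$ of level $0$ let $V(I_0,A)$ be the number of $j$ with $H_j(I_0)\ge\e^{-A}$, and let $V(A)=\sum_{I_0\subset[0,2\pi]}V(I_0,A)$. In Steps 3--6 we prove
\begin{equation}\label{eq:growth}
 V(A)\lesssim b^{-1}V(A')\qquad\text{if }A\ge a\text{ and }A':=C_*^{J+1}A\le A_{\max}.
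\end{equation}
Fix such an $A$ and put $A_i=C_*^iA$.

\emph{Step 3: the auxiliary operator.} Let $I'$ be an arc of level at least $1$, $3I'$ the concentric interval of triple length, and $D'$ the disc of radius $5|I'|$ about $\theta_{I'}$. We construct $P=\sum_{\mu=0}^lp_\mu(\zeta)\partial_\zeta^\mu$, with polynomials $p_\mu$ of degree at most $a/b$, such that $\max_\mu\sup_{D'}|p_\mu|=1$ and
\begin{equation}\label{eq:P}
 l=l(I')\le\frac{Cb}{R}\sum_{I_0\subset3I'}V(I_0,A'),\qquad \int_{3I'}|Pg|\dd\theta\le\e^{-A'/2}.
\end{equation}

Let $I_0\subset3I'$ have level $0$ and midpoint $\theta_0$. For $t\in[0,R/2]$ and $y\in\frac{\pi}{3a}\Z$ put $x=t\omega(\theta_0)+y\omega'(\theta_0)$. Call $y$ \emph{marked} if $|y|\le R/4$ and $|x-x_j|\le2$ for some $j$ with $H_j(I_0)\ge\e^{-A'}$. Each such $j$ marks at most $Ca$ values, and does so only for $t$ in an interval of length $4$. We can therefore fix $t=t(I_0)$ so that at most $CaV(I_0,A')/R$ values are marked. Let $\chi(\zeta)=\exp(-A'(\zeta-\theta_0)^2/(9\sigma_0^2))$ and
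\[
 G(y)=\int_{\theta_0-3\sigma_0}^{\theta_0+3\sigma_0}\chi(\theta)\,\e^{\ii k(t\cos(\theta-\theta_0)+y(\theta-\theta_0))}Pg(\theta)\dd\theta .
\]
We require $G(y)=0$ for every $I_0\subset3I'$ and every marked $y$. Each $p_\mu$ has at least $a/b$ coefficients. So these linear conditions have a nonzero solution $P$ with $l$ as in \eqref{eq:P}, and we normalize it.

Since $V(I_0,A')\le CR^2$ and $J\ge5$, we have
\begin{equation}\label{eq:l}
 l\le Cb^{2J+4}\le Ca^{14/45}.
\end{equation}
Put $\Gamma_j^\pm=e_jP(e_j^{-1}h_j^\pm)$, so that $\Gamma_j^++\Gamma_j^-=e_jPg$. On discs of radius $1/K$ centred in $D'$, the modulus of $e_j$ varies by a bounded factor. Cauchy's estimate and \eqref{eq:l} thus give
\begin{equation}\label{eq:cauchy}
 |\Gamma_j^\pm(\zeta)|\le C(l+1)!\,K^l\sup_{|z-\zeta|\le1/K}|h_j^\pm(z)|\le\e^{a/2}\sup_{|z-\zeta|\le1/K}|h_j^\pm(z)|,\qquad\zeta\in D'.
\end{equation}
In the same way, $|Pg(\zeta)|\le\e^{a+K|\im\zeta|/100}$ on $D'$.

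To bound the remaining $G(y)$ we use the rectangle $|\re\zeta-\theta_0|\le3\sigma_0$, $|\im\zeta|\le\sigma_0$. We have $|\chi|\le\e^{A'/9}$ on its horizontal sides and $|\chi|\le\e^{-8A'/9}$ on its vertical sides.

Let $y$ be unmarked with $|y|\le R/4$. Then there is $j$ with $|x-x_j|\le2$ and $H_j(I_0)<\e^{-A'}$. The integrand equals
\[
 \chi\cdot(\Gamma_j^++\Gamma_j^-)\cdot\exp\bigl(\ii k(x-x_j)\cdot\omega(\zeta)+\ii ky(\zeta-\theta_0-\sin(\zeta-\theta_0))\bigr).
\]
On the rectangle the last factor is bounded by $\exp(Ck\sigma_0+CK\sigma_0^3)\le\e^{Ca}$. We move the contour to the upper half of the boundary for $\Gamma_j^+$ and to the lower half for $\Gamma_j^-$. By \eqref{eq:hbound} and \eqref{eq:cauchy}, $|\Gamma_j^\pm|\le\e^a$ on the vertical parts and $|\Gamma_j^\pm|\le\e^{a-A'}$ on the horizontal part. Hence $|G(y)|\le\e^{Ca-8A'/9}$.

Let $|y|>R/4$. On the half of the rectangle where $y\im\zeta\ge0$, the integrand is bounded by
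\[
 \e^a|\chi|\exp\bigl((K/100+CK\sigma_0-k|y|)|\im\zeta|\bigr)\le\e^a|\chi|\,\e^{-k|y||\im\zeta|/2}.
\]
Moving the contour there and using $a|y|/4\ge A'$, we get $|G(y)|\le\e^{Ca-8A'/9}/|y|$.

The functions $\e^{\ii ky\theta}$ with $y\in\frac\pi{3a}\Z$ form an orthogonal basis on an interval of length $6\sigma_0$. By Parseval's identity and $\chi\ge\e^{-A'/36}$ on $I_0$, we have $\|Pg\|_{L_2(I_0)}\le\e^{Ca-31A'/36}$. Summing over $I_0$ proves \eqref{eq:P} if $C_*$ is large.

\emph{Step 4: a gap gives a new near-solution.} Let $I'$ have level $i+1$ and let $I$ be one of its children. We claim that
\begin{equation}\label{eq:small}
 H_j(I')<\e^{-A_{i+1}}\quad\Longrightarrow\quad |\Gamma_j^+(\zeta)|,\ |\Gamma_j^-(\bar\zeta)|\le\e^{2a-cA_{i+1}}\quad\text{for }\zeta\in Q_I .
\end{equation}
Write $\sigma'=|I'|$ and let $\Omega_s$ be the open square $|\re\zeta-\theta_{I'}|<s\sigma'$, $|\im\zeta|<s\sigma'$. Put
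\[
 \Psi(\zeta)=\frac1{2\pi\ii}\int_{3I'}\frac{e_j(\theta)Pg(\theta)}{\theta-\zeta}\dd\theta,\qquad
 \Gamma(\zeta)=\pm\Gamma_j^\pm(\zeta)-\Psi(\zeta)\quad\text{for }\pm\im\zeta>0 .
\]
The jump of $\Psi$ across $3I'$ is $\Gamma_j^++\Gamma_j^-$. So $\Gamma$ extends holomorphically to $\Omega_{3/2}$. By \eqref{eq:P}, we have $|\Psi(\zeta)|\le\e^{-A'/2}/|\im\zeta|$, and the mean of $|\Psi|$ over $\Omega_{3/2}$ is at most $C\e^{-A'/2}/\sigma'\le1$. The mean value property, \eqref{eq:hbound} and \eqref{eq:cauchy} give $|\Gamma|\le C\e^a$ on $\Omega_{5/4}$.

On the upper side of $\Omega_1$, the hypothesis and \eqref{eq:cauchy} give $|\Gamma|\le\e^{a-A_{i+1}}$. By Lemma~\ref{lem:two}, $|\Gamma|\le C\e^{a-cA_{i+1}}$ on $\Omega_1$. This square contains $Q_I$ and its reflection, on which $|\Psi|\le\e^{a-A'/2}$. This proves \eqref{eq:small}.

\emph{Step 5: counting near-solutions.} With $I,I'$ as in Step~4, let
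\[
 \cE(I)=\{j\colon H_j(I)\ge\e^{-A_i},\ H_j(I')<\e^{-A_{i+1}}\}.
\]
We show that
\begin{equation}\label{eq:count}
 \#\cE(I)\lesssim l(I')/\sigma_i .
\end{equation}
We treat the set $\cE^+$ of those $j\in\cE(I)$ with $\sup_{Q_I}|h_j^+|\ge\e^{-A_i}$. The other indices are handled in the same way in the lower half-plane.

Choose $\mu$ with $\sup_{D'}|p_\mu|=1$. Since $Q_I$ contains a disc of radius $\sigma_i/2$, we have $\sup_{Q_I}|p_\mu|\ge(20b)^{-a/b}\ge\e^{-a}$. After rescaling, Lemma~\ref{lem:generic} therefore applies with parameter $A_i$ to $p_\mu$ and to each $h_j^+$ with $j\in\cE^+$. By averaging, there is a point $\zeta_0\in Q_I$ at which its conclusions hold for $p_\mu$ and for at least half of the $j\in\cE^+$. Consider the nonzero polynomial
\[
 \Xi(Z)=\sum_{s=0}^lp_s(\zeta_0)Z^s .
\]
For one of these $j$, let $\gamma=e_j^{-1}h_j^+$ and $Z_j=\gamma'(\zeta_0)/\gamma(\zeta_0)$. The lemma gives
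\begin{equation}\label{eq:Z}
 |Z_j+\ii kx_j\cdot\omega'(\zeta_0)|\le CA_i/\sigma_i\lesssim k .
\end{equation}
The phase of $e_j$ has second derivative at most $CK$. So the lemma also gives
\[
 \gamma(\zeta)=\gamma(\zeta_0)\e^{Z_j(\zeta-\zeta_0)}\beta(\zeta),\qquad \beta(\zeta_0)=1,\qquad |\beta(\zeta)|\le C\quad\text{for }|\zeta-\zeta_0|\le\delta,
\]
where $\delta=\min\{c\sigma_iA_i^{-2/3},K^{-1/2}\}$. Since $k\sigma_i\ge a$ and $k/R=a/(2\pi b^3)$, we have $k\delta\gtrsim a^{1/3}$. Hence $l/(k\delta)\lesssim a^{-1/45}$ by \eqref{eq:l}.

Suppose that $\Xi$ has no zero within distance $k$ of $Z_j$. Factoring $\Xi$, we find
\[
 |\Xi^{(s)}(Z_j)|\le\Bigl(\frac lk\Bigr)^s|\Xi(Z_j)|,\qquad
 |p_\mu(\zeta_0)|\le\max_{|Z|=1}|\Xi(Z)|\le\Bigl(1+\frac{1+|Z_j|}{k}\Bigr)^l|\Xi(Z_j)|\le\e^a|\Xi(Z_j)| .
\]
By the Leibniz rule and Cauchy's estimate for $\beta$,
\[
 |\Gamma_j^+(\zeta_0)|=|h_j^+(\zeta_0)|\,\Bigl|\sum_{s\ge0}\Xi^{(s)}(Z_j)\frac{\beta^{(s)}(\zeta_0)}{s!}\Bigr|\ge\frac12|h_j^+(\zeta_0)|\,|\Xi(Z_j)|\ge\e^{-CA_i}.
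\]
The constants here and in \eqref{eq:small} are absolute, and $A_{i+1}=C_*A_i$. For large $C_*$ this is a contradiction.

Thus each of these $Z_j$ lies within distance $k$ of one of the at most $l$ zeros of $\Xi$. For $\zeta_0=\theta+\ii s$ we have $s\ge\sigma_i/2$ and
\[
 x_j\cdot\omega'(\zeta_0)=x_j\cdot\omega'(\theta)\cosh s-\ii\,x_j\cdot\omega(\theta)\sinh s .
\]
By \eqref{eq:Z}, the points $x_j$ belonging to one zero lie in a rectangle with sides $\lesssim1$ and $\lesssim1/\sigma_i$. Such a rectangle contains $\lesssim1/\sigma_i$ points of the net. This proves \eqref{eq:count}.

\emph{Step 6: proof of \eqref{eq:growth}.} Suppose $H_j(I_0)\ge\e^{-A}$, and let $I_0\subset I_1\subset\dots\subset I_J$ be the arcs containing $I_0$. By \eqref{eq:top}, $H_j(I_J)<\e^{-A_J}$. So $j\in\cE(I_i)$ for some $i<J$. An arc of level $i$ contains $\sigma_i/\sigma_0$ arcs of level $0$, and the intervals $3I'$ of one level cover the circle three times. By \eqref{eq:count} and \eqref{eq:P},
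\[
 V(A)\le\sum_{i<J}\ \sum_{\substack{I\subset[0,2\pi]\\ \text{level }i}}\frac{\sigma_i}{\sigma_0}\,\#\cE(I)
 \lesssim\frac b{\sigma_0}\sum_{i<J}\ \sum_{\substack{I'\subset[0,2\pi]\\ \text{level }i+1}}l(I')
 \lesssim\frac{b^2}{R\sigma_0}V(A') .
\]
As $R\sigma_0=2\pi b^3$, this is \eqref{eq:growth}.

\emph{Step 7: conclusion.} We always have $V\le CR^2b^J=Cb^{3J+6}$. Applying \eqref{eq:growth} $3J+7$ times gives $V(C_*a)\lesssim1/b$. Since $V$ takes integer values, $V(C_*a)=0$. Choose $j$ with $|x_j|\le\sqrt2$ and write
\[
 v(0)=\frac1{2\pi}\int_0^{2\pi}e_j^{-1}(h_j^++h_j^-)\dd\theta .
\]
We shift the two integrals to $\im\zeta=\pm\sigma_0$, where $|e_j^{-1}|\le\e^{2a}$ and $|h_j^\pm|<\e^{-C_*a}$. Hence $|v(0)|\le2\e^{(2-C_*)a}\le\e^{-a}$.
\end{proof}

\section{Null-controllability and control costs}\label{sec:control}
Let $p\in(1,\infty)$ and $r\in(1,\infty]$, with conjugate exponents $p'$ and $r'$. Consider the system
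\[
 \dot x(t)=\Delta x(t)+u(t),\quad t\in(0,T],\qquad x(0)=x_0\in L_p(\R^2),
\]
where $u\in L_r((0,T);L_p(E))$ is extended by zero outside $E$. Its control cost $C_T$ is the supremum over $\|x_0\|_p=1$ of the infimum of $\|u\|$ over all controls with $x(T)=0$.

\begin{corollary}
For every $(\rho,L)$-thick set $E\subset\R^2$, every $T>0$ and every $\eps\in(0,1)$,
\[
 C_T\le\frac1{T^{1/r'}}\exp\Bigl(C_\eps N^7+C_\eps N^{1+\eps}\frac{|L|_1^2}{T}\Bigr).
\]
In the situation of Theorem~\ref{thm:lower} we have $C_T\ge T^{-1/r'}\exp(cN\ell^2/T)$.
\end{corollary}
\begin{proof}
This is the standard duality argument. A control $u$ steers $x_0$ to zero if and only if
\[
 \int_0^T\!\!\int_Eu(T-t)\,S_t\varphi\dd x\dd t=-\int_{\R^2}x_0\,S_T\varphi\dd x\qquad\text{for all }\varphi\in L_{p'}(\R^2).
\]
Suppose \eqref{eq:obs} holds for $(p',r')$. Then the right side is a linear functional of $\mathbf 1_ES_{(\cdot)}\varphi\in L_{r'}((0,T);L_{p'}(E))$ of norm at most $\Cobs\|x_0\|_p$. We extend it by the Hahn--Banach theorem. As $L_{p'}(E)$ is reflexive and $r'<\infty$, the extension is represented by a control of the same norm. So $C_T\le\Cobs$. Conversely, the identity shows that \eqref{eq:obs} holds for $(p',r')$ with the constant $C_T$. Now apply Theorems~\ref{thm:upper} and~\ref{thm:lower}.
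\end{proof}

\end{document}
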